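\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\CV}{\mathrm{Cov}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tD}{\widetilde{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf Sharp Limit Theorems for Radix Sort and Tries\\ with General Input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of symbols that radix sort inspects on $n$ independent random strings is the external path length of their trie. This cost is known to be asymptotically normal for memoryless sources and for binary Markov sources. We consider an arbitrary distribution on strings over a finite alphabet for which the cost has finite variance. We show that this variance is always of the order of $n$ times the variance of the depth, and that the central limit theorem holds if and only if the second moment of the height is negligible in comparison. For a wide class of sources over finite or countable alphabets we find the exact order of the Kolmogorov distance to the normal law and prove a local limit theorem. For Markov sources and for uniformly expanding dynamical sources the order is $(n\log n)^{-1/2}$, or $n^{-1/2}$ when the variance is linear. Finally, we show that the error term in the variance for Markov sources is $o(n\sqrt{\log n})$, and that this cannot be improved even for binary memoryless sources.
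\end{abstract}

\section{Introduction}

A \emph{trie} stores a set of strings in a rooted tree. The strings are grouped by their first symbol, each group is divided by the second symbol, and so on until every string is alone in a node. Most significant digit \emph{radix sort} performs the same divisions. Its cost, the number of symbols inspected, is therefore the external path length of the trie, see \cite{Kn98}. We study this cost $B_n$ for $n$ independent and identically distributed strings. The common distribution of the strings is called the source.

For memoryless sources much is known. The variance of $B_n$ was analyzed in \cite{KiPrSz89,Sch95,FuHwZa14}. Asymptotic normality goes back to Jacquet and R\'egnier \cite{JaRe88}; for other proofs and other functionals see \cite{NeRu04,FuLe14,FuHw17,Ja22,Is26}. Rates in Zolotarev metrics for recurrences of this kind are studied in \cite{NeSt20}.

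Less is known when the symbols are dependent. Leckey, Neininger and Szpankowski \cite{LeNeSz15} consider binary Markov chains whose transition probabilities are positive and not all equal to $1/2$. They prove
\begin{align}\label{lns}
\E[B_n]=\frac1H n\log n+\bo(n),\qquad \V(B_n)=\sigma^2n\log n+\bo\big(n\sqrt{\log n}\big),
\end{align}
and a central limit theorem, without a rate. They leave open the limit law for the dynamical sources of Vall\'ee \cite{Va01}. For these the mean of $B_n$ is known \cite{ClFlVa01}, as is the limit law of the depth under a tameness assumption \cite{CeVa15}. Janson \cite[Remark 1.1]{Ja22} notes that his method extends to some sources with dependent symbols, and Devroye \cite{De05} obtains concentration results for general sources. To our knowledge, the theorem of \cite{LeNeSz15} has remained the most general limit law for $B_n$ with dependent symbols.

We improve this theorem in three directions. First, we characterize all sources over a finite alphabet for which the standardized cost is asymptotically normal. No stationarity or mixing is assumed. Second, for a class that contains Markov sources and uniformly expanding dynamical sources, with no tameness condition, we determine the exact order of the error in the normal approximation and prove a local limit theorem. We have not found these two results in the literature even for memoryless sources. Third, we find the optimal error term for the variance in \eqref{lns}. It is not $\bo(n)$, as one might expect.

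A general source is not preserved when the trie is split at its root, so the recurrences of \cite{LeNeSz15} are not available. We express the variance through a quadratic form along a single random string, and compare this form with the one for the depth. The starting point is the corrected Poisson variance of Hwang, Fuchs and Zacharovas \cite{HwFuZa10}. For the limit law we reveal the strings in lexicographic order, which gives a martingale whose increments have short memory. We return from the Poisson model to fixed $n$ by the conditioning method of Le Cam \cite{LC58} and Holst \cite{Ho79}; a related Fourier argument gives local limit theorems for urn models in \cite{HwJa08}. For the moments we replace the depth by a first passage time, as in Janson's renewal approach \cite{Ja12}. This takes the place of Schachinger's splitting \cite{Sch95} in \cite{LeNeSz15}.\\

\noindent
{\bf Notations:} The positive constants $c$ and $C$ may depend on the source and may vary from line to line. We write $\bo^*(x)$ for a bound of the form $\bo(x\log^Cn)$, and $\bo(n^{-\infty})$ for a term that is smaller than every power of $n$. We put $\sd(X):=\sqrt{\V(X)}$ and $\kappa_3(X):=\E[(X-\E X)^3]$. The standard normal distribution function and density are $\Phi$ and $\varphi$. The length of a word $w$ is $|w|$, and $w\succeq v$ means that $v$ is a prefix of $w$. Throughout, $n$ is sufficiently large.

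\section{Main Results}\label{sec:main}

\noindent
{\bf The source.} Let $\Sigma$ be a finite or countable alphabet. A source is a probability measure on $\Sigma^{\N}$. For a finite word $w$ let $p_w$ be the probability that a string starts with $w$. Words with $p_w=0$ are ignored. Two independent strings agree in their first $k$ symbols with probability
$q_k:=\sum_{|w|=k}p_w^2$.\\

\noindent
{\bf Radix sort.} Given $n$ independent strings, let $N_w$ be the number of those that start with $w$. The depth of a string is the length of its shortest prefix $w$ with $N_w=1$. We denote by $D_n$ the depth of the first string, by $D_n^*$ the largest depth (the height), and by $B_n$ the sum of all $n$ depths. We abbreviate
\begin{align*}
\sigma_n^2:=\V(B_n),\qquad W_n:=\frac{B_n-\E[B_n]}{\sigma_n},\qquad \Delta_n:=\sup_{x\in\R}|\Prob(W_n\le x)-\Phi(x)|.
\end{align*}

Our standing assumptions are
\begin{align}\label{standing}
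\sum_{k\ge0}kq_k<\infty,\qquad \theta:=\inf_w\max_{a\in\Sigma}\frac{p_{wa}}{p_w}>0.
\end{align}
The second is automatic for a finite alphabet. The first says precisely that $B_n$ has finite variance, so that $W_n$ is defined. Indeed, $\Prob(D_2>k)=q_k$, and $B_n$ lies between $D_2$ and a sum of $n(n-1)$ copies of $D_2$.

\begin{thm}\label{thm:general}
For every source with \eqref{standing} we have $\liminf_n\V(D_n)>0$ and
\begin{align}\label{var_comp}
\frac1{10}+o(1)\le\frac{\V(B_n)}{n\V(D_n)}\le4+o(1).
\end{align}
Moreover, as $n\to\infty$,
\begin{align*}
W_n\stackrel{d}{\longrightarrow}\No(0,1)\qquad\text{if and only if}\qquad \E[(D_n^*)^2]=o(\V(B_n)).
\end{align*}
In particular, the central limit theorem holds whenever $q_k=o(k^{-4})$. It fails for a binary source with $q_k=\bo(k^{-4})$.
\end{thm}

We call a source \emph{regular} if there are $\rho,\beta\in(0,1)$ and $C$ such that, for all words $w,u$,
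\begin{align}\label{regular}
p_{wu}\le C\rho^{|u|}p_w,\qquad \sum_{a\in\Sigma}\Big(\frac{p_{wa}}{p_w}\Big)^{1-\beta}\le C.
\end{align}
Again the second condition is automatic for a finite alphabet. Regular sources satisfy \eqref{standing}, since $q_k\le C\rho^k$ and $1\le C\theta^\beta$. For the local limit theorem we also assume
\begin{align}\label{aper}
\sup\{p_{wa}/p_w:\ |w|\ge1,\ a\in\Sigma\}<1.
\end{align}
Some such condition is needed: if a source emits every symbol twice, then all depths are odd.

\begin{thm}\label{thm:rate}
For every regular source we have $\Delta_n=\Theta(\delta_n)$, where
\begin{align*}
\delta_n:=\frac1{\sqrt{n\V(D_n)}}\Big(1+\frac{|\kappa_3(D_n)|}{\V(D_n)}\Big)=\bo\Big(\frac{\log n}{\sqrt n}\Big).
\end{align*}
If \eqref{aper} holds as well, then
\begin{align}\label{llt}
\sup_{k\in\Z}\Big|\sigma_n\Prob(B_n=k)-\varphi\Big(\frac{k-\E[B_n]}{\sigma_n}\Big)\Big|=\bo(\delta_n).
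\end{align}
\end{thm}

\noindent
{\bf Markov and dynamical sources.} A source has the \emph{quasi-power property} (compare \cite{Va01}) if there is a function $\lambda$, analytic in a complex neighborhood of $1$, with $\lambda(1)=1$ and $\lambda'(1)<0$, such that
\begin{align}\label{qp}
\Big|\sum_{|u|=k}\Big(\frac{p_{wu}}{p_w}\Big)^s\Big|\le C|\lambda(s)|^k
\end{align}
for all $s$ in this neighborhood, all words $w$ and all $k\ge0$. We then put
\begin{align*}
H:=-\lambda'(1),\qquad \sigma^2:=\frac{\lambda''(1)-\lambda'(1)^2}{H^3}.
\end{align*}
In the appendix we verify \eqref{qp} for the following two classes.
\begin{itemize}
\item A \emph{Markov source} is an irreducible Markov chain on a finite alphabet, with any initial distribution, whose transition matrix $(p_{ij})$ is not a permutation matrix. Here $\lambda(s)$ continues the Perron eigenvalue of $(p_{ij}^s)$, and $H$ is the entropy rate. Condition \eqref{aper} holds if all $p_{ij}<1$.
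\item A \emph{dynamical source} is the itinerary of a point with positive $C^1$ density under a uniformly expanding interval map with full branches and bounded distortion. The precise definition is in the appendix. Continued fraction digits are an example. Condition \eqref{aper} always holds.
\end{itemize}

\begin{thm}\label{thm:qp}
A source with the quasi-power property is regular and satisfies $\E[B_n]=\frac1Hn\log n+\bo(n)$. Moreover,
\begin{align*}
&\V(B_n)=\sigma^2n\log n+\bo\big(n\sqrt{\log n}\big), &&\Delta_n=\Theta\big((n\log n)^{-1/2}\big), &&\text{if }\sigma^2>0,\\
&\V(B_n)=\Theta(n), &&\Delta_n=\Theta\big(n^{-1/2}\big), &&\text{if }\sigma^2=0.
\end{align*}
Under \eqref{aper}, the left hand side of \eqref{llt} is $\bo(1/\sigma_n)$.
\end{thm}

The sources of \cite{LeNeSz15} belong to the case $\sigma^2>0$ and satisfy \eqref{aper}. Our last result concerns the error term of the variance.

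\begin{thm}\label{thm:error}
{\rm(a)} For every Markov source, $\V(B_n)=\sigma^2n\log n+o(n\sqrt{\log n})$.

{\rm(b)} Let $(\varepsilon_n)$ be any positive sequence tending to zero. For all $p\in[1/4,1/3]$ outside a set of first category, the binary memoryless source with probabilities $p$ and $1-p$ satisfies
\begin{align*}
\limsup_{n\to\infty}\frac{|\V(B_n)-\sigma^2n\log n|}{\varepsilon_n\,n\sqrt{\log n}}=\infty.
\end{align*}
\end{thm}

For irrational $\log p/\log(1-p)$, the variances of trie statistics are commonly given in the form $n(c_1\log n+c_2+o(1))$, see \cite[Section 1]{FuHwZa14}. Part (b) shows that for the path length this form cannot hold for all such $p$. That Diophantine properties govern the error terms of mean values is known from \cite{FlRoVa10}.

Section \ref{sec:poisson} sets up the Poisson model and the martingale. Section \ref{sec:transfer} transfers moments between the two models and proves \eqref{var_comp}. Section \ref{sec:moments} treats the moments for regular sources and proves Theorem \ref{thm:error}. The proof of Theorem \ref{thm:general} is completed in Section \ref{sec:limit}. Theorems \ref{thm:rate} and \ref{thm:qp} are proved in Section \ref{sec:rate}.

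\section{The Poisson Model}\label{sec:poisson}

Assign to each word $w$ a half-open interval $I_w\subseteq[0,1)$ of length $p_w$, such that the intervals $I_{wa}$, $a\in\Sigma$, partition $I_w$. A point $x\in[0,1)$ then determines a string, and a uniform point gives a string from the source. We identify points and strings.

Put $Y(m):=m\Ind_{\{m\ge2\}}$. For a set $J\subseteq\N_0$ of levels let
\begin{align*}
B_n^J:=\sum_{|w|\in J}Y(N_w),\qquad D_n^J:=\#\{k\in J:k<D_n\}.
\end{align*}
Thus $B_n^{\{k\}}$ counts the strings of depth larger than $k$. The choice $J=\N_0$ gives $B_n$ and $D_n$, and we always omit this superscript.

In the Poisson model the strings form a Poisson process $\Pi$ of intensity $n$ on $[0,1)$, with $N$ points. We write $\tB^J$ for the corresponding sum, and $\tD^J$ for the analog of $D_n^J$ for an additional independent string $\Xi$. Conditioning $\Pi$ on $N=n$ gives back the original model. Let $P_k$ be the probability $p_w$ of the prefix $w$ of length $k$ of $\Xi$, and put $y_k:=nP_k$ and $y_w:=np_w$. Taking $\Xi$ as the first string in the original model, we have
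\begin{align}\label{depth_law}
\Prob(D_n\le k\mid\Xi)=(1-P_k)^{n-1},\qquad \Prob(\tD\le k\mid\Xi)=e^{-y_k}.
\end{align}
Both depths exceed $k$ with probability at most $\min\{1,nq_k\}$. Hence \eqref{standing} and dominated convergence give
\begin{align}\label{small_o}
\E[D_n^2]=o(n),\qquad \E[\tD^2]=o(n).
\end{align}

\noindent
{\bf Blocks.} Call $w$ \emph{heavy} if $y_w>\log^2n$. A \emph{block} is a word that is not heavy but whose parent is. The intervals of the blocks partition $[0,1)$. For $J=[0,M)$ with $M\le\infty$, for $a\in\R$, and for a block $v$ put
\begin{align}\label{blocks}
F_v:=(\min\{|v|,M\}-a)N_v+\sum_{w\succeq v,\,|w|<M}Y(N_w).
\end{align}
In the Poisson model the pairs $(F_v,N_v)$ are independent. The difference $\sum_vF_v-(\tB^J-aN)$ is the number of heavy words with $|w|<M$ and $N_w=1$. There are at most $n^2\sum_kq_k$ heavy words, and each has $\Prob(N_w=1)\le ne^{-\log^2n}$. Therefore
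\begin{align}\label{block_err}
\Big\|\sum_vF_v-(\tB^J-aN)\Big\|_4=\bo(n^{-\infty}).
\end{align}
Since $\Prob(N=n)=(2\pi n)^{-1/2}(1+\bo(1/n))$, this remains true given $N=n$. We pass to the conditional model by Fourier inversion: for every real random variable $X$,
\begin{align}\label{inversion}
\E[e^{iX}\mid N=n]=\frac1{2\pi\Prob(N=n)}\int_{-\pi}^{\pi}\E\big[e^{iX+iu(N-n)}\big]\,du.
\end{align}

\noindent
{\bf The martingale.} Let $\mathcal F_x$ be generated by the points of $\Pi$ in $[0,x]$. For a square integrable $F=F(\Pi)$ let $\nabla_xF$ be the change of $F$ when a point is added at $x$. The Clark--Ocone formula for Poisson processes \cite{LaPe11} states that $F-\E[F]=Z_1$, where
\begin{align*}
Z_x:=\int_0^x\zeta(y)\,(\Pi(dy)-n\,dy),\qquad \zeta(x):=\E[\nabla_xF\mid\mathcal F_{x-}].
\end{align*}
This martingale has predictable variation $\langle Z\rangle_x=n\int_0^x\zeta^2$, and $\E\langle Z\rangle_1=\V(F)$.

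Call $F$ \emph{local} if, for each $x$, the variable $\nabla_xF$ depends on the points in $[0,x)$ only through the two largest ones. The difference $Y(m+1)-Y(m)$ equals $0$, $2$, $1$ for $m=0$, $m=1$, $m\ge2$. Hence all convergent linear combinations of the variables $N_w$ and $Y(N_w)$ are local.

\begin{lem}\label{lem:mart}
{\rm(a)} Let $F=F_n$ be local, with $\V(F)\le C$ and $|\nabla_xF|\le\varepsilon_n$ for all $x$, where $\varepsilon_n\to0$. Then $\E[e^{i(F-\E F)}]=e^{-\V(F)/2}+o(1)$.

{\rm(b)} Let $F$ be local with $\int_0^1\E[\zeta(x)^4]\,dx<\infty$. Then, with an absolute constant $C$,
\begin{align*}
\Big|\kappa_3(F)-n\int_0^1\E[\zeta(x)^3]\,dx\Big|\le Cn\int_0^1\big(\E[\zeta(x)^2]+\V(\zeta(x)^2)\big)\,dx.
\end{align*}
\end{lem}

\begin{proof}
Let $y\le x$, let $X$ be square integrable and $\mathcal F_y$-measurable, and put $U:=\zeta(x)^2-\E[\zeta(x)^2]$. Let $A$ be the event that $(y,x)$ contains at least two points. Both $A$ and, by locality, $U\Ind_A$ are independent of $\mathcal F_y$. Hence $\CV(X,U)=\E[(X-\E X)\Ind_{A^c}U]$, and the Cauchy--Schwarz inequality gives
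\begin{align}\label{mixing}
|\CV(X,\zeta(x)^2)|\le\varrho(n(x-y))\,\sd(X)\,\sd(\zeta(x)^2),\qquad \varrho(r):=\sqrt{(1+r)e^{-r}}.
\end{align}

(a) Since $\varrho$ is integrable, \eqref{mixing} with $X=\zeta(y)^2$ yields
\begin{align*}
\V(\langle Z\rangle_1)\le Cn\int_0^1\V(\zeta(x)^2)\,dx\le C\varepsilon_n^2\V(F)\to0.
\end{align*}
The local martingale $\exp(iZ_x-n\int_0^x(e^{i\zeta}-1-i\zeta))$ has modulus at most $e^{\langle Z\rangle_x/2}$. Stop it when $\langle Z\rangle$ reaches $\V(F)+1$. It is then uniformly bounded and has mean $1$. With probability tending to one it is not stopped, and $n\int_0^1(e^{i\zeta}-1-i\zeta)=-\frac12\langle Z\rangle_1(1+\bo(\varepsilon_n))$. So its final value differs from $e^{iZ_1+\V(F)/2}$ by $o(1)$ in probability. Bounded convergence gives the claim.

(b) The assumption implies that $Z$ is bounded in $L_4$. Taking expectations in It\^o's formula for $Z^3$ gives
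\begin{align*}
\kappa_3(F)=n\int_0^1\E[\zeta(x)^3]\,dx+3n\int_0^1\CV(Z_x,\zeta(x)^2)\,dx.
\end{align*}
Write $Z_x=\sum_{j\ge0}X_j(x)$ with $X_j(x):=Z_{x-j/n}-Z_{x-(j+1)/n}$ and $Z_y:=0$ for $y<0$. By \eqref{mixing}, the covariance has modulus at most $\sum_j\varrho(j)(\E[X_j(x)^2]+\V(\zeta(x)^2))$. The claim follows, because $\sum_j\varrho(j)<\infty$ and $n\int_0^1\E[X_j(x)^2]\,dx\le n\int_0^1\E[\zeta(x)^2]\,dx$ for each $j$.
\end{proof}

\section{Transfer Theorems for Mean and Variance}\label{sec:transfer}

In this section only \eqref{standing} is assumed. The constants in the $\bo$-terms are absolute; in particular they do not depend on $J$ or $k$. Define
\begin{align*}
g(y):=1-(1-y)e^{-y},\qquad K(s,t):=e^{-s-t}\big(e^{s\wedge t}-1+s\wedge t-st\big),
\end{align*}
and, along the string $\Xi$,
\begin{align*}
G^J:=\sum_{k\in J}g(y_k),\qquad Q^J:=\sum_{j,k\in J}K(y_j,y_k),\qquad v^J:=\V(G^J)+\E[Q^J].
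\end{align*}
We have $0\le g(y)\le2\min\{1,y\}$ and $|K(s,t)|\le C\min\{1,s,t\}$, so $v^J$ is finite. The first lemma identifies $nv^J$ with the corrected Poisson variance.

\begin{lem}\label{lem:pois}
With $a:=\E[G^J]$ we have $\CV(\tB^J-aN,N)=0$ and $\V(\tB^J-aN)=nv^J$.
\end{lem}

The second lemma passes to a fixed number of strings.

\begin{lem}\label{lem:depois}
We have $\Prob(D_n>k)=(1+\bo(1/n))\Prob(\tD>k)$ and, with $b_n:=-\frac12\E[\sum_ky_kg'(y_k)]$,
\begin{align*}
\E[B_n]=\E[\tB]+b_n+\bo(\E[\tD]/n),\qquad \V(B_n^J)=nv^J+\bo\big(\E[(\tD^J)^2]\big).
\end{align*}
\end{lem}

The third lemma compares the path length with the depth.

\begin{lem}\label{lem:comp}
We have $\frac1{10}\V(\tD^J)\le v^J\le4\V(\tD^J)$. Moreover, $\V(\tD)\ge c$, where $c$ depends only on $\theta$.
\end{lem}

By Lemma \ref{lem:depois} and \eqref{small_o} we have $\V(D_n)=\V(\tD)+o(1)$ and $\V(B_n^J)=nv^J+o(n)$. With Lemma \ref{lem:comp} this proves the first assertion of Theorem \ref{thm:general}, including \eqref{var_comp}. We also obtain
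\begin{align}\label{var_cons}
\sigma_n^2\ge cn,\qquad \V(B_n^J)\le Cn\,\E[(D_n^J)^2],\qquad \V\big(B_n^{[0,M)}\big)\le C\sigma_n^2,
\end{align}
where the last bound uses $\V(\min\{\tD,M\})\le\V(\tD)$.

\begin{proof}[Proof of Lemma \ref{lem:pois}]
We have $\CV(Y(N_w),N)=y_wg(y_w)$, hence $\CV(\tB^J,N)=na$. Let $U_k$ be the number of words of length $k$ with $N_w=1$, so that $\tB^{\{k\}}=N-U_k$. The events $\{N_w=1\}$ and $\{N_u=1\}$ are independent for incomparable words. For $u\succeq w$ their indicators have covariance $y_uK_1(y_w,y_u)$, where
\begin{align*}
K_1(s,t):=e^{-s}-se^{-s-t}.
\end{align*}
Put $K_2(s,t):=-(1-g(s))(1-g(t))$, and note that $K=K_1+K_2$ for $s\ge t$. With an independent copy $(y_k')$ of $(y_k)$ we get, for $j\le k$,
\begin{align*}
\CV(U_j,U_k)-\frac1n\CV(U_j,N)\CV(U_k,N)=n\Gamma_{jk},
\end{align*}
where
\begin{align*}
\Gamma_{jk}:=\E[K_1(y_j,y_k)+K_2(y_j,y_k')]=\E[K(y_j,y_k)]+\CV(g(y_j),g(y_k)).
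\end{align*}
The bilinear form on the left does not change when a multiple of $N$ is added to an argument. Summing over $j,k\in J$ gives $\V(\tB^J)-na^2=nv^J$, as claimed.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:depois}]
For $l\in\{1,2,3\}$ and $y\ge0$ write
\begin{align}\label{expansion}
e_l(y):=\Big(1-\frac yn\Big)_+^{n-l}=e^{-y}\Big(1+\frac{ly-y^2/2}n\Big)+r_l(y).
\end{align}
Then $r_l(0)=0$ and $r_l(y)=\bo(n^{-2}e^{-y/2})$. This follows from Taylor's formula for $y\le n^{1/4}$, and from $e_l(y)\le e^{-3y/4}$ otherwise. Since $e_l'=-(1-l/n)e_{l+1}$, the same bound holds for $r_1'$ and $r_2'$. In particular $r_1(y)=\bo(n^{-2}(1-e^{-y}))$. The first two claims now follow from \eqref{depth_law}, because $\E[B_n]=n\E[D_n]$, $\E[\tB]=n\E[\tD]$ and $g'(y)=(2-y)e^{-y}$.

For the variance, consider $U_j$ and $U_k$ with $j\le k$ for $n$ strings. A string that is alone at level $j$ is alone at level $k$. Two given strings $\Xi,\Xi'$ are alone at levels $j$ and $k$, respectively, exactly when their prefixes of length $j$ differ and the other $n-2$ strings avoid two disjoint intervals of lengths $P_j$ and $P_k'$. Given $\Xi'$, the prefixes agree with probability $P_j'$, and then $P_j=P_j'$. Hence
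\begin{align*}
\E[U_jU_k]=n\E[e_1(y_j)]+n(n-1)\big(\E[e_2(y_j+y_k')]-\E[P_je_2(y_j+y_k)]\big).
\end{align*}
Thus $\CV(U_j,U_k)=\E[K_{1,n}(y_j,y_k)+K_{2,n}(y_j,y_k')]$, where
\begin{align*}
K_{1,n}(s,t)&:=ne_1(s)-(n-1)se_2(s+t),\\
K_{2,n}(s,t)&:=n(n-1)e_2(s+t)-n^2e_1(s)e_1(t).
\end{align*}
Insert \eqref{expansion}. In $K_{2,n}$ the terms of order $n^2$ cancel, and those of order $n$ add up to $nK_2$. For $i=1,2$ we find that $K_{i,n}-nK_i$ and its derivative in $t$ are bounded, uniformly in $s,t\ge0$ and $n$. Moreover, $K_{1,n}+K_{2,n}$ and $K_1+K_2$ both vanish at $t=0$. Subtracting the values at $t=0$ gives
\begin{align*}
\CV(U_j,U_k)=n\Gamma_{jk}+\bo(\E[\min\{1,y_k\}])=n\Gamma_{jk}+\bo(\Prob(\tD>k)).
\end{align*}
Now sum over $j,k\in J$ and use $\sum_{j,k\in J}\Prob(\tD>\max\{j,k\})=\E[(\tD^J)^2]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:comp}]
Fix $\Xi$ and put $h(r):=\sum_{k\in J}e^{-y_k}\Ind_{\{r<y_k\}}$. All integrals below are over $r\in(0,\infty)$. Expanding the squares and using \eqref{depth_law} gives
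\begin{align*}
Q_0:=\V(\tD^J\mid\Xi)=\int e^rh^2,\qquad Q^J=\int(e^r+1)h^2-\Big(\int h\Big)^2,\qquad G^J=\E[\tD^J\mid\Xi]+\int h.
\end{align*}
Since $\int e^{-r}=1$ and $\int(e^r+1)^{-1}=\log2$, the Cauchy--Schwarz inequality yields
\begin{align}\label{QQ}
\Big(\int h\Big)^2\le Q_0,\qquad (1-\log2)Q_0\le Q^J\le2Q_0.
\end{align}
Put $\alpha:=\V(\E[\tD^J\mid\Xi])$, so that $\V(\tD^J)=\alpha+\E[Q_0]$. By \eqref{QQ} we have $\V(G^J)\le2\alpha+2\E[Q_0]$, which gives the upper bound. Likewise $\alpha\le2\V(G^J)+2\E[Q_0]$, which gives the lower bound because $3/(1-\log2)<10$.

For the last claim let $k\ge1$. With probability at least $\theta$ we have $y_k\ge\theta y_{k-1}$, and then
\begin{align*}
\Prob(\tD\ne k\mid\Xi)=e^{-y_{k-1}}+1-e^{-y_k}\ge\min\{e^{-1},1-e^{-\theta}\}.
\end{align*}
Also $\Prob(\tD=0)=e^{-n}$. So all atoms of the integer variable $\tD$ have mass at most $1-c$, and $\V(\tD)\ge c/2$.
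\end{proof}

\section{Analysis of the Moments}\label{sec:moments}

For a regular source the depth is close to the first passage time
\begin{align*}
\tau:=\min\{k:y_k\le1\}=\min\{k:S_k\ge\log n\},\qquad S_k:=-\log P_k.
\end{align*}
We write $\tau(x)$ for its value at the string $x$. The aim of this section is the following proposition, together with Theorem \ref{thm:error}.

\begin{prop}\label{prop:tau}
A source with the quasi-power property is regular, and
\begin{align*}
\E[\tau]=\frac{\log n}H+\bo(1),\qquad \sd(\tau)=\sigma\sqrt{\log n}+\bo(1),\qquad \kappa_3(\tau)=\bo(1+\sigma^2\log n).
\end{align*}
\end{prop}

We first record what holds for all regular sources. Let $\mathcal G_k$ be generated by the first $k$ symbols of $\Xi$.

\begin{lem}\label{lem:tau}
For a regular source we have $\tau\le C\log n$, and the following hold.

{\rm(a)} The quantities $|G-\tau|$, $Q$, $|b_n|$, $\E[(D_n-\tau)^4\mid\Xi]$, $\E[(\tD-\tau)^4\mid\Xi]$ and $\E[(\nabla_x\tB-\tau(x))^4]$ are bounded by a constant. Consequently,
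\begin{gather}
\E[B_n]=n\E[\tau]+\bo(n),\qquad \sigma_n^2=n\V(G)+\bo(n),\qquad \sigma_n=\sqrt n\,(\sd(\tau)+\bo(1)),\label{mom_B}\\
\V(D_n)=\Theta(1+\V(\tau)),\qquad \kappa_3(D_n)=\kappa_3(\tau)+\bo(1+\V(\tau)).\label{mom_D}
\end{gather}

{\rm(b)} We have $\E[y_\tau^{-\beta}]\le C$ and $\E[(1+(\tau-b)^2)y_\tau^{-\beta}]\le C\,\E[1+(\tau-b)^2]$ for all $b\in\R$.
\end{lem}

\begin{proof}
The first condition in \eqref{regular} gives $\tau\le C\log n$ and
\begin{align}\label{geom}
y_k\ge c\rho^{k-\tau}\quad(k<\tau),\qquad y_k\le C\rho^{k-\tau}\quad(k\ge\tau).
\end{align}

(a) The variables $G$, $D_n$, $\tD$ and $\nabla_x\tB$ are sums over $k\ge0$ of the terms $g(y_k)$, $\Ind_{\{D_n>k\}}$, $\Ind_{\{\tD>k\}}$ and $Y(N_w+1)-Y(N_w)$, where $w$ is the prefix of length $k$ of $x$. Given the string, the $k$-th term differs from $\Ind_{\{k<\tau\}}$ in $L_4$ by at most $Ce^{-y_k/8}$ if $k<\tau$, and by at most $Cy_k^{1/4}$ if $k\ge\tau$. By \eqref{geom} these errors have a bounded sum. The bound on $b_n$ also follows from \eqref{geom}, and the bound on $Q$ from \eqref{QQ}. Now \eqref{mom_B} follows from Lemma \ref{lem:depois}. For \eqref{mom_D}, expand the powers of $D_n-\E[D_n]$ around $\tau-\E[\tau]$, condition on $\Xi$, and recall that $\V(D_n)\ge c$.

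(b) The second condition in \eqref{regular} says that $\E[y_{k+1}^{-\beta}\mid\mathcal G_k]\le Cy_k^{-\beta}$. For every function $h\ge0$ we obtain, with \eqref{geom},
\begin{align*}
\E[h(\tau)y_\tau^{-\beta}]\le\sum_{k\ge0}h(k+1)\E[\Ind_{\{k<\tau\}}y_{k+1}^{-\beta}]\le C\,\E\Big[\sum_{j=0}^{\tau-1}\rho^{\beta j}h(\tau-j)\Big].
\end{align*}
Choose $h=1$ and $h(k)=1+(k-b)^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
Taking a real $s>1$ close to $1$ in \eqref{qp} gives the first condition in \eqref{regular}. Taking $k=1$ and a real $s<1$ gives the second.

Put $\Lambda(z):=\log\lambda(1-z)$, so that $\Lambda'(0)=H$ and $V:=\Lambda''(0)=H^3\sigma^2$. By \eqref{qp}, the functions $z\mapsto e^{-k\Lambda(z)}\E[e^{z(S_{j+k}-S_j)}\mid\mathcal G_j]$ are analytic and uniformly bounded near $0$, where they equal $1$. On a smaller disk their logarithms are therefore uniformly bounded. By Cauchy's estimate, the $r$-th conditional cumulant of $S_{j+k}-S_j$ is $k\Lambda^{(r)}(0)+\bo(1)$ for $r\le3$. For small real $z$, the function $\Lambda(z)=\lim_kk^{-1}\log\E[e^{zS_k}]$ is convex. So $V\ge0$, and $V=0$ forces $\Lambda'''(0)=0$. With $A_k:=S_k-kH$ it follows that the first three moments of $A_{j+k}-A_j$ given $\mathcal G_j$ are
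\begin{align}\label{cond_mom}
\bo(1),\qquad kV+\bo(1),\qquad \bo(1+kV).
\end{align}

Let $t:=\log n$ and fix an integer $T\le Ct$ with $\tau\le T$. Write $A_\tau=R-X$, where $R:=S_\tau-t\ge0$ and $X:=H\tau-t$. Lemma \ref{lem:tau}(b) gives $\E[e^{\beta R}]\le C$. We expand the powers of $A_T=A_\tau+(A_T-A_\tau)$ and apply \eqref{cond_mom} at the times $0$ and $\tau$. The first two powers give
\begin{align*}
\E[A_\tau]=\bo(1),\qquad \E[A_\tau^2]=V\E[\tau]+\bo(1+\|A_\tau\|_2).
\end{align*}
Hence $\E[X]=\bo(1)$ and $\|X\|_2=\|A_\tau\|_2+\bo(1)=\sqrt{Vt/H}+\bo(1)$. This proves the first two claims. The third power gives
\begin{align*}
\E[A_\tau^3]=-3V\E[A_\tau(T-\tau)]+\bo(1+Vt)=\bo(1+Vt),
\end{align*}
because $\E[A_\tau]=\bo(1)$ and $\CV(A_\tau,\tau)=\bo(1+Vt)$. Finally, $|A_\tau^3+X^3|\le C(1+X^2)e^{\beta R}$, and the right hand side has mean $\bo(1+Vt)$ by Lemma \ref{lem:tau}(b). So $\E[X^3]$ and $\kappa_3(X)$ are $\bo(1+Vt)$.
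\end{proof}

\subsection{The Error Term of the Variance}

Put $f(s):=g(e^s)$ and $G(t):=\sum_{k\ge0}f(t-S_k)$. Both $f(s)-\Ind_{\{s>0\}}$ and $f'(s)$ are $\bo(e^{-|s|})$. By \eqref{mom_B},
\begin{align}\label{var_G}
\V(B_n)=n\V(G(\log n))+\bo(n).
\end{align}
The error term comes from the covariance between $\tau$ and the bounded variable $G-\tau$. Part (a) rests on the asymptotic independence of a passage time and its overshoot, an idea that goes back to Stam \cite{St68}. Part (b) shows that this independence can set in arbitrarily late.

\begin{proof}[Proof of Theorem \ref{thm:error}(a)]
Let $k_0<k_1<\cdots$ be the positions of a fixed symbol in $\Xi$. The pairs $(\ell_j,X_j):=(k_j-k_{j-1},S_{k_j}-S_{k_{j-1}})$, $j\ge1$, are independent and identically distributed, and independent of $\mathcal G_{k_0}$. Like $k_0$ and $S_{k_0}$, they have exponential tails. We have $X_j\ge c$, since the matrix is not a permutation matrix, and $\E[X_1]=H\E[\ell_1]$, since $S_k/k\to H$ in probability.

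Put $m(s):=\E[\sum_{k\ge k_0}f(s-S_k+S_{k_0})]$ and $\psi(s):=m(s)-s_+/H$. The function
\begin{align*}
z(s):=\psi(s)-\E[\psi(s-X_1)]=\E\Big[\sum_{k_0\le k<k_1}f(s-S_k+S_{k_0})\Big]-\frac{\E[s_+-(s-X_1)_+]}H
\end{align*}
is continuous and $\bo(e^{-c|s|})$, hence directly Riemann integrable. Since $\psi(s)\to0$ as $s\to-\infty$, we have $\psi(s)=\sum_{j\ge0}\E[z(s-X_1-\dots-X_j)]$. The key renewal theorem (see \cite[Chapter XI]{Fe71} or the appendix of \cite{Ja12}) gives $\psi(s)=\Psi(s)+o(1)$ as $s\to\infty$. Here $\Psi$ is constant if $X_1$ is non-arithmetic, and $\Psi(s)=\frac d{\E X_1}\sum_{j\in\Z}z(s+jd)$ if $X_1$ is arithmetic with span $d$. In both cases $\Psi$ is bounded and $\Psi(s-X_1)=\Psi(s)$ almost surely.

Let $\nu:=\min\{j\ge0:S_{k_j}\ge t-t^{1/5}\}$, so that $\nu\le Ct$. The terms of $G(t)$ with $k\ge k_\nu$ add up to $\bo(t^{1/5})$ by regularity. Hence $\V(G(t))=\V(G')+\bo(t^{2/5})$, where
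\begin{align*}
G':=\E[G(t)\mid\mathcal G_{k_\nu}]=\sum_{k<k_\nu}f(t-S_k)+m(t-S_{k_\nu}).
\end{align*}
Outside an event of probability $\bo(te^{-ct^{1/5}})$ we have $t-S_{k_\nu}\ge t^{1/5}/2$. There, uniformly,
\begin{align*}
G'=\frac tH+\xi+\sum_{j=1}^\nu\Big(\ell_j-\frac{X_j}H\Big)+o(1),\qquad \xi:=k_0-\frac{S_{k_0}}H+\Psi(t-S_{k_0}).
\end{align*}
All terms have fourth moments bounded by a power of $t$, so this relation also holds in $L_2$. The variable $\xi$ is $\mathcal G_{k_0}$-measurable and bounded in $L_2$. By Wald's identities the sum has mean zero given $\mathcal G_{k_0}$, and its variance is $\V(\ell_1-X_1/H)\E[\nu]=c_0t+\bo(t^{1/5})$ for a constant $c_0\ge0$. Thus $\V(G(t))=c_0t+o(\sqrt t)$. Proposition \ref{prop:tau} shows that $c_0=\sigma^2$, and \eqref{var_G} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:error}(b)]
Write $\bar p:=1-p$. Now $A_k=S_k-kH$ is a centered random walk with bounded steps. Let $t=\log n$. The variable $G(t)+(A_\tau-t)/H$ is bounded, $\E[A_\tau]=0$, and $\E[A_\tau^2]=V\E[\tau]=H^2\sigma^2t+\bo(1)$. Hence
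\begin{align*}
\V(G(t))=-\sigma^2t-\frac2H\E[A_\tau G(t)]+\bo(1).
\end{align*}
By optional stopping, $\E[A_\tau G(t)]=\sum_k\E[A_{\tau\wedge k}f(t-S_k)]$. By \eqref{geom}, replacing $A_{\tau\wedge k}$ by $A_k$ changes this sum by $\bo(1)$. So \eqref{var_G} becomes
\begin{align}\label{def_R}
\frac{\V(B_n)}n-\sigma^2\log n=-\frac2HR_p(\log n)+\bo(1),\qquad R_p(t):=\sum_{k\ge0}\E[A_kf(t-S_k)]+H\sigma^2t_+.
\end{align}
For each real $t$ the series converges uniformly in $p\in[1/4,1/3]$, so $R_p(t)$ is continuous in $p$. Uniformly in $p$ we have $R_p(t)=\bo(e^t)$ for $t\le0$ and $R_p'(t)=\bo(1+t)$ for $t>0$.

Put $\eta(t):=1+\varepsilon_{\lceil e^t\rceil}\sqrt t=o(\sqrt t)$. If the upper limit in the theorem is finite, then \eqref{def_R} and the bound on $R_p'$ place $p$ in one of the closed sets
\begin{align*}
\mathcal P_j:=\{p\in[1/4,1/3]:|R_p(t)|\le j\eta(t)\text{ for all }t\ge0\},\qquad j\in\N.
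\end{align*}
It remains to show that no $\mathcal P_j$ contains an open interval.

Suppose that one does. The interval contains a point $p_0$ with $\log p_0/\log\bar p_0$ rational, so $p_0^{i\omega}=\bar p_0^{\,i\omega}=1$ for some $\omega>0$. Let $p:=p_0+\delta$ and $z:=\delta^2+i\omega$, where $\delta\downarrow0$. Since $p\in\mathcal P_j$ for small $\delta$,
\begin{align}\label{laplace_small}
\Big|\int_\R R_p(t)e^{-zt}\,dt\Big|\le C+j\int_0^\infty\eta(t)e^{-\delta^2t}\,dt=o(\delta^{-3}).
\end{align}
On the other hand, for $0<\Re z<1$ we have $\int_\R f(s)e^{-zs}\,ds=-(1+z)\Gamma(-z)$. Together with $\E[A_ke^{-zS_k}]=k\,\E[A_1e^{-zS_1}]\,\E[e^{-zS_1}]^{k-1}$ this gives
\begin{align*}
\int_\R R_p(t)e^{-zt}\,dt=-(1+z)\Gamma(-z)\frac{p\bar p\log(\bar p/p)\,(p^z-\bar p^{\,z})}{(1-p^{1+z}-\bar p^{\,1+z})^2}+\frac{H\sigma^2}{z^2}.
\end{align*}
By Taylor's formula,
\begin{align*}
p^z=1+i\omega\delta/p_0+\bo(\delta^2),\qquad \bar p^{\,z}=1-i\omega\delta/\bar p_0+\bo(\delta^2).
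\end{align*}
Hence the numerator has exact order $\delta$, while $1-p^{1+z}-\bar p^{\,1+z}=\bo(\delta^2)$. As $\Gamma(-i\omega)\ne0$, the integral has modulus at least $c\delta^{-3}$. This contradicts \eqref{laplace_small}.
\end{proof}

\section{Asymptotic Normality}\label{sec:limit}

We return to an arbitrary source with \eqref{standing}. The levels below $o(\sigma_n)$ always make a normal contribution.

\begin{prop}\label{prop:trunc}
Let $J=[0,M)$ with integers $M=o(\sigma_n)$. If $\V(B_n^J)/\sigma_n^2\to\alpha$ along a subsequence, then $(B_n^J-\E[B_n^J])/\sigma_n\stackrel{d}{\longrightarrow}\No(0,\alpha)$ along this subsequence.
\end{prop}

\begin{proof}
Take $a:=\E[G^J]\in[0,2M]$ in \eqref{blocks} and put $F:=\sum_v(F_v-\E[F_v])/\sigma_n$. By \eqref{block_err} and Lemmas \ref{lem:pois} and \ref{lem:depois}, we have $\V(F)\to\alpha$ and $\CV(F,N)\to0$.

Fix $m\ge3$ and divide the blocks into $m$ classes, each of total length $1/m+o(1)$. By independence, one class contributes at most $\V(F)/m$ to the variance. Let $F''$ be its contribution to $F$ and $N''$ its number of points. Put $F':=F-F''$. The Poisson variable $N-N''$ is independent of this class and has mean at least $n/2$, so its atoms are $\bo(n^{-1/2})$. Hence
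\begin{align}\label{small_class}
\E[(F'')^2\mid N=n]\le C\V(F'')\le C/m.
\end{align}

Put $\kappa:=\CV(F',N)/\sqrt n$. Then $\kappa^2\le\V(F'')+o(1)$. The functional $F'$ is local and $|\nabla_xF'|\le2M/\sigma_n\to0$. For fixed $t,y\in\R$, Lemma \ref{lem:mart}(a) gives
\begin{align*}
\E\big[e^{itF'+iy(N-n)/\sqrt n}\big]=\exp\big(-\tfrac12(t^2\V(F')+2ty\kappa+y^2)\big)+o(1).
\end{align*}
For $|y|\le\pi\sqrt n$ the left hand side has modulus at most $|\E[e^{iyN''/\sqrt n}]|\le e^{-cy^2/m}$. Dominated convergence in \eqref{inversion} yields
\begin{align*}
\E[e^{itF'}\mid N=n]=\exp\big(-\tfrac12t^2(\V(F')-\kappa^2)\big)+o(1)=e^{-\alpha t^2/2}+\bo(t^2/m)+o(1).
\end{align*}
Combine this with \eqref{small_class} and let $m\to\infty$. Then $F$, given $N=n$, tends to $\No(0,\alpha)$. By \eqref{block_err}, so does $(B_n^J-\E[\tB^J])/\sigma_n$. This sequence is tight and has bounded variances, so it is bounded in $L_2$. Hence its means tend to zero, and the claim follows.
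\end{proof}

For the converse in Theorem \ref{thm:general} we show that strings at a depth of order $\sigma_n$ produce a tail that is too heavy for a normal law.

\begin{lem}\label{lem:nojump}
If $W_n\stackrel{d}{\longrightarrow}\No(0,1)$, then $D_n^*/\sigma_n\to0$ in probability.
\end{lem}

\begin{proof}
Otherwise there are $\varepsilon,\delta\in(0,1)$ and a subsequence along which, with $k:=\lceil\varepsilon\sigma_n\rceil$,
\begin{align*}
\delta\le\Prob(D_n^*>k)\le\sum_{|w|=k}\min\{1,y_w\}^2.
\end{align*}
For $|w|=k$ choose intervals $I_w'\subseteq I_w$ of lengths $z_w/n$, with $z_w\le1$ and $\sum_wz_w^2=\delta$. Call an ordered pair of distinct strings \emph{close} if both lie in the same $I_w'$, and let $U$ be the number of close pairs.

Fix $r\ge1$. In the expansion of $\E[U^{2r}]$ there are at most $(4r)^{4r}$ patterns of equalities among the $4r$ indices. For each pattern the pairs form a graph. A component with $b\ge2$ vertices contributes a factor of at most $n^b\sum_w(z_w/n)^b\le1$. Thus $\E[U^{2r}]\le(4r)^{4r}$.

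Inserting a string changes the depth of at most one other string, and increases the path length by at most twice the depth of the new string. So $0\le B_n-B_{n-2r}$ and $\E[B_n-B_{n-2r}]\le4r\E[D_n]=o(\sigma_n)$, by \eqref{small_o} and \eqref{var_cons}. Let $X$ count the sequences of $r$ disjoint close pairs whose removal leaves a trie of path length at least $\E[B_n]-\sigma_n$. By independence,
\begin{align*}
\E[X]=(1+o(1))\,\delta^r\,\Prob(B_{n-2r}\ge\E[B_n]-\sigma_n)\to\delta^r\Phi(1).
\end{align*}
Also $X\le U^r$. If $X>0$, then $W_n\ge2r\varepsilon-1$, because the $2r$ removed strings have depth larger than $k$ and their insertion decreases no depth. Since $\Prob(X>0)\ge\E[X]^2/\E[X^2]$, we obtain
\begin{align*}
1-\Phi(2r\varepsilon-1)\ge\tfrac14\delta^{2r}(4r)^{-4r}.
\end{align*}
This is false for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The assertions on the variance were proved in Section \ref{sec:transfer}. For an integer $M$ put $R:=B_n^{[M,\infty)}$, so that $B_n=B_n^{[0,M)}+R$. Note that $D_n^*\le M+R$, and that $R=0$ if $D_n^*\le M$.

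\emph{Sufficiency.} Assume $\E[(D_n^*)^2]=o(\sigma_n^2)$, and choose $M=o(\sigma_n)$ with $\Prob(D_n^*>M)\le1/2$. Put $L_k:=B_n^{\{k\}}$. By \eqref{var_cons} we have $\V(L_k)\le C\E[L_k]$, hence
\begin{align*}
\Prob(D_n^*>k)=\Prob(L_k>0)\ge\frac{\E[L_k]}{C+\E[L_k]}.
\end{align*}
For $k\ge M$ this gives $n\Prob(D_n>k)=\E[L_k]\le2C\,\Prob(D_n^*>k)$. Using \eqref{var_cons} again,
\begin{align*}
\V(R)\le Cn\sum_{k\ge M}(2k+1)\Prob(D_n>k)\le C\,\E[(D_n^*)^2]=o(\sigma_n^2).
\end{align*}
So Proposition \ref{prop:trunc} applies with $\alpha=1$, and $W_n\stackrel{d}{\longrightarrow}\No(0,1)$.

\emph{Necessity.} Assume $W_n\stackrel{d}{\longrightarrow}\No(0,1)$. By Lemma \ref{lem:nojump} we can choose $M=o(\sigma_n)$ with $\Prob(R=0)\to1$. Put $W_n':=W_n-(R-\E[R])/\sigma_n$. With probability tending to one, $W_n'$ differs from $W_n$ by the constant $\E[R]/\sigma_n$. Hence $|\E[e^{iW_n'}]|\to e^{-1/2}$. By \eqref{var_cons} and Proposition \ref{prop:trunc}, this forces $\V(W_n')\to1$ and $W_n'\stackrel{d}{\longrightarrow}\No(0,1)$. The two limits agree, so $\E[R]/\sigma_n\to0$ and $W_n-W_n'\to0$ in probability. Both $W_n^2$ and $(W_n')^2$ are uniformly integrable, since their means converge to the second moment of the limit. Thus $W_n-W_n'\to0$ in $L_2$, and $\|D_n^*\|_2\le M+\|R\|_2=o(\sigma_n)$.

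\emph{The exponent $4$.} If $q_k=o(k^{-4})$, then $\E[(D_n^*)^2]\le\sum_k(2k+1)\min\{1,n^2q_k\}=o(n)$. Since $\sigma_n^2\ge cn$, the criterion holds.

For the counterexample put $a_j:=4^j$, $j\ge1$. Take independent fair bits, and insert $2^{a_j}$ zeros after the $4a_j$-th of them, for each $j$. If the first $k$ symbols contain $l$ fair bits, then $q_k=2^{-l}$ and $k\le l+2^{1+l/4}$. So $q_k=\bo(k^{-4})$. If $D_n'$ is the depth in the trie of the fair bits, then
\begin{align*}
D_n=D_n'+\sum_{j\ge1}2^{a_j}\Ind_{\{D_n'>4a_j\}}.
\end{align*}
Here $\V(D_n')=\bo(1)$ by \eqref{mom_D}. Let $n=4^{a_i}$. For $j\ge i$ the $j$-th term has $L_2$ norm at most $2^{a_j}(n2^{-4a_j})^{1/2}=2^{a_i-a_j}$. The terms with $j<i$ add up to at most $\sqrt n$ and are constant outside the event $\{D_n'\le a_i\}$, which has probability at most $e^{-c\sqrt n}$. Hence $\V(D_n)=\bo(1)$ and $\sigma_n^2=\bo(n)$ along this subsequence. However, the first $4a_i$ fair bits take $n^2$ equally likely values. With probability tending to $1-e^{-1/2}$ two strings share them, and then $D_n^*\ge\sqrt n$. So the criterion fails.
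\end{proof}

\section{Rate of Convergence and Local Limit Law}\label{sec:rate}

In this section the source is regular, so $cn\le\sigma_n^2\le Cn\log^2n$. In the Poisson model put
\begin{align*}
a:=\E[G],\qquad \bar N:=N-n,\qquad Z:=\tB-\E[\tB]-a\bar N,\qquad \chi(t,u):=\E\big[e^{itZ+iu\bar N}\big].
\end{align*}
Theorem \ref{thm:rate} follows from an expansion of the characteristic function, with $\gamma_n:=\kappa_3(Z)$.

\begin{prop}\label{prop:cf}
There is a $t_0\in(0,\pi]$ such that, uniformly for $|t|\le t_0$,
\begin{align*}
\E\big[e^{it(B_n-\E B_n)}\big]=e^{-\sigma_n^2t^2/2}\Big(1-\frac i6\gamma_nt^3\Big)+\bo^*(n^{-1})e^{-cnt^2}+\bo(n^{-\infty}).
\end{align*}
Under \eqref{aper} we can take $t_0=\pi$.
\end{prop}

We first compute $\gamma_n$ and bound $\chi$ away from the origin.

\begin{lem}\label{lem:third}
We have $\gamma_n=n\kappa_3(D_n)+\bo(\sigma_n^2)$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:mart}(b) to $Z$. By Lemma \ref{lem:tau}(a), we have $\|\zeta(x)-\bar\tau(x)\|_4\le C$ with the deterministic function $\bar\tau(x):=\tau(x)-\E[\tau]$. Hence $\E[\zeta(x)^3]-\bar\tau(x)^3$, $\E[\zeta(x)^2]$ and $\V(\zeta(x)^2)$ are all $\bo(1+\bar\tau(x)^2)$. Integration gives $\gamma_n=n\kappa_3(\tau)+\bo(n+n\V(\tau))$. Now use \eqref{mom_D} and \eqref{var_comp}.
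\end{proof}

\begin{lem}\label{lem:far}
There is a $t_0\in(0,\pi]$ such that $\chi(t,u)=\bo(n^{-\infty})$ uniformly for $|t|\le t_0$, $|u|\le\pi$ outside the box $|t|\le n^{-0.45}$, $|u|\le n^{-0.4}$. Under \eqref{aper} we can take $t_0=\pi$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tau}(b) there is an $\eta>0$ with $\Prob(y_\tau\ge\eta)\ge1/2$. The prefixes of length $\tau$ on this event form a set $\mathcal W$ of at least $n/2$ words, with disjoint intervals and $\eta\le y_w\le1$. For $w\in\mathcal W$ let $T_w:=\sum_{w'\succeq w}Y(N_{w'})$ be the path length of the subtrie at $w$.

Call $w\in\mathcal W$ \emph{full} if $N_w\ge2$. Condition on the set of full words and on all points outside their intervals. This determines the depths of those points. The strings below a full word $w$ have total depth $|w|N_w+T_w$, and different full words are conditionally independent. Hence, with $u_w:=u+t(|w|-a)$,
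\begin{align}\label{product}
|\chi(t,u)|\le\prod_{w\in\mathcal W}\Big(\Prob(N_w\le1)+\big|\E\big[e^{iu_wN_w+itT_w}\Ind_{\{N_w\ge2\}}\big]\big|\Big).
\end{align}
Let $\|\cdot\|$ denote the distance to $2\pi\Z$. Suppose that $(N_w,T_w)$ has two atoms in $\{N_w\ge2\}$, of mass at least $c$, at which the phases differ by $\vartheta$. Then the factor of $w$ in \eqref{product} is at most $1-c'\|\vartheta\|^2$.

By \eqref{standing} and \eqref{regular},
\begin{align*}
\theta^{2k}\le\Prob(T_w>2k\mid N_w=2)\le C\rho^k,\qquad \Prob(T_w>3k\mid N_w=3)\le3C\rho^k.
\end{align*}
So $(N_w,T_w)$ has atoms $(2,b)$, $(2,b')$, $(3,b'')$ of mass at least $c$, with $b\ne b'$ and $b,b',b''\le L$. Here $c$ and $L$ do not depend on $w$ or $n$. Put $t_0:=\pi/L$. For $n^{-0.45}\le|t|\le t_0$ we have $\|t(b-b')\|\ge|t|$. For $|t|\le n^{-0.45}$ and $|u|\ge n^{-0.4}$ we have $\|u_w+t(b''-b)\|\ge|u|/2$, since $|w|$ and $a$ are $\bo(\log n)$. In both cases \eqref{product} is at most $\exp(-cn^{0.1})$.

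Under \eqref{aper}, a string takes the most likely next symbol with probability at least $\theta$, and avoids any given next symbol with probability at least $c$. So the depths $(1,1)$, $(2,2)$, $(1,2,2)$ and $(2,3,3)$ in the subtrie each occur with probability at least $c$. They give the atoms $(2,2)$, $(2,4)$, $(3,5)$ and $(3,8)$. Since $\|2t\|+\|3t\|\ge\|t\|$, the bound extends to all $|t|\le\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cf}]
Use the blocks \eqref{blocks} with $M=\infty$. We have $|v|=\bo(\log n)$ and $y_v\le\log^2n$. The path length of the subtrie at $v$ is at most the sum, over all ordered pairs of its strings, of the depth below $v$ at which they separate. These depths have uniform geometric tails, so the conditional $L_4$ norm of $F_v$ given $N_v$ is at most $CN_v^2\log n$. Hence $\E[|F_v|^l+N_v^l]=\bo^*(y_v)$ for $l=2,3,4$.

Let $(t,u)$ lie in the box of Lemma \ref{lem:far}. Put $r:=|t|+|u|$ and $X_v:=t(F_v-\E[F_v])+u(N_v-y_v)$. Then $\E[|X_v|^l]=\bo^*(y_vr^l)$ tends to zero uniformly in $v$, and
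\begin{align*}
\log\E[e^{iX_v}]=-\tfrac12\E[X_v^2]-\tfrac i6\E[X_v^3]+\bo(\E[X_v^4]).
\end{align*}
Sum over $v$, using $\sum_vy_v=n$ and \eqref{block_err}. By Lemmas \ref{lem:pois} and \ref{lem:depois} we have $\CV(Z,N)=0$ and $\V(Z)=\sigma_n^2+\bo(\log^2n)$. Thus
\begin{align*}
\chi(t,u)=\exp\Big(-\frac{\sigma_n^2t^2+nu^2}2-\frac i6\E[(tZ+u\bar N)^3]+\bo^*(t^2+nr^4)\Big)+\bo(n^{-\infty}),
\end{align*}
where the cubic form has coefficients $\bo^*(n)$. In the box $nr^3=\bo(n^{-0.2})$. Expanding the exponential gives
\begin{align*}
\chi(t,u)=e^{-(\sigma_n^2t^2+nu^2)/2}\Big(1-\frac i6\E[(tZ+u\bar N)^3]\Big)+\bo^*(n^{-1})e^{-cn(t^2+u^2)}+\bo(n^{-\infty}).
\end{align*}
By Lemma \ref{lem:far} this holds for all $|t|\le t_0$ and $|u|\le\pi$. Insert it into \eqref{inversion}. The odd powers of $u$ integrate to zero, and we obtain
\begin{align*}
\E[e^{itZ}\mid N=n]=e^{-\sigma_n^2t^2/2}\Big(1-\frac i6\gamma_nt^3-\frac{it}{2n}\E[Z\bar N^2]\Big)+\bo^*(n^{-1})e^{-cnt^2}+\bo(n^{-\infty}).
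\end{align*}

The joint cumulant of $Y(N_w)$, $N$, $N$ is $(y\frac d{dy})^2(y-ye^{-y})=yg(y)+y^2g'(y)$ at $y=y_w$. Summing over $w$ and subtracting $a\kappa_3(N)=na$ gives $\E[Z\bar N^2]=-2nb_n$. So the last term in the parentheses is $ib_nt$. Given $N=n$, we have $Z=B_n-\E[\tB]$. By Lemmas \ref{lem:depois} and \ref{lem:tau}, centering at $\E[B_n]$ instead multiplies the characteristic function by $1-ib_nt+\bo^*(t^2+|t|/n)$. The linear terms cancel, and the other new terms are absorbed in the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Since $\tau\le C\log n$, \eqref{mom_D} gives $|\kappa_3(D_n)|\le C\V(D_n)\log n$. Hence $\delta_n=\bo(n^{-1/2}\log n)$. By Lemma \ref{lem:third} and \eqref{var_comp},
\begin{align}\label{delta_eq}
\frac1{\sigma_n}+\frac{|\gamma_n|}{\sigma_n^3}=\Theta(\delta_n).
\end{align}
Put $\Phi_n(x):=\Phi(x)+\frac{\gamma_n}{6\sigma_n^3}(1-x^2)\varphi(x)$. Its derivative is uniformly bounded, and its Fourier--Stieltjes transform at $\sigma_nt$ is the main term in Proposition \ref{prop:cf}. Let $E_n(t)$ be the error term there. Esseen's smoothing inequality \cite[Section XVI.3]{Fe71} gives
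\begin{align*}
\sup_x|\Prob(W_n\le x)-\Phi_n(x)|\le\frac1\pi\int_{-t_0}^{t_0}\frac{|E_n(t)|}{|t|}\,dt+\frac C{t_0\sigma_n}.
\end{align*}
For $|t|\le1/n$ use the trivial bound $|E_n(t)|\le\sigma_n^2t^2+|\gamma_nt^3|$, and otherwise use Proposition \ref{prop:cf}. The integral is $\bo^*(1/n)=o(1/\sigma_n)$. Therefore
\begin{align}\label{kolm}
\Delta_n=\frac{|\gamma_n|}{6\sqrt{2\pi}\,\sigma_n^3}+\bo\Big(\frac1{\sigma_n}\Big).
\end{align}
By Chebyshev's inequality, the integer variable $B_n$ has an atom of mass at least $\frac34(4\sigma_n+1)^{-1}$. So $\Delta_n\ge c/\sigma_n$, and then \eqref{kolm} also gives $|\gamma_n|/\sigma_n^3\le C\Delta_n$. With \eqref{delta_eq} we conclude that $\Delta_n=\Theta(\delta_n)$.

Under \eqref{aper}, Fourier inversion over $[-\pi,\pi]$ gives, uniformly in $k\in\Z$,
\begin{align*}
\Prob(B_n=k)=\frac1{\sigma_n}\Phi_n'\Big(\frac{k-\E[B_n]}{\sigma_n}\Big)+\bo^*(n^{-3/2}).
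\end{align*}
Since $\Phi_n'-\varphi=\bo(\delta_n)$, this implies \eqref{llt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qp}]
Regularity and the estimates of mean and variance follow from Proposition \ref{prop:tau}, \eqref{mom_B} and $\sigma_n^2\ge cn$. The same proposition and \eqref{mom_D} give $\kappa_3(D_n)=\bo(\V(D_n))$. Hence $\delta_n=\Theta(1/\sigma_n)$, and Theorem \ref{thm:rate} gives the remaining assertions.
\end{proof}

\section*{Appendix}
\subsection*{The quasi-power property for Markov and dynamical sources}

Estimates of this type are standard, see \cite{Va01}. We include the proofs because \eqref{qp} has to hold uniformly in the prefix $w$.\\

\noindent
{\bf Markov sources.} Let $P(s):=(p_{ij}^s)$, with $0^s:=0$, and let $d$ be the period of the chain. The eigenvalues of $P(1)$ of modulus one are the $d$-th roots of unity, and they are simple. Let $\lambda(s)$ be the analytic continuation of the eigenvalue $1$. The matrix $P(s)$ has the same cyclic block structure as $P(1)$, so its spectrum is invariant under multiplication by these roots. For $s$ near $1$, its $d$ dominant eigenvalues are therefore simple and of modulus $|\lambda(s)|$, and $\|P(s)^k\|\le C|\lambda(s)|^k$.

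For nonempty $w$ the sum in \eqref{qp} is a row sum of $P(s)^k$. For the empty word it is a bounded linear combination of row sums of $P(s)^{k-1}$. Finally, $\lambda'(1)=\sum_{i,j}\pi_ip_{ij}\log p_{ij}<0$, where $\pi$ is the stationary distribution.\\

\noindent
{\bf Dynamical sources.} Let $h_a:[0,1]\to[0,1]$, $a\in\Sigma$, be $C^2$ maps with nonvanishing derivatives, whose images partition $[0,1]$ up to null sets. They are the inverse branches of the interval map. Put $h_w:=h_{a_1}\circ\dots\circ h_{a_k}$ for $w=a_1\cdots a_k$. We assume that, for some $\rho,\beta\in(0,1)$,
\begin{align*}
|h_w'|\le C\rho^{|w|},\qquad |h_a''|\le C|h_a'|,\qquad \sum_{a\in\Sigma}\sup|h_a'|^{1-\beta}<\infty.
\end{align*}
This is the ``good class'' of \cite{BaVa05}. For a positive $C^1$ density $f$ on $[0,1]$, the source is given by $p_w:=\int_{h_w[0,1]}f$.

We use the classical spectral properties of the transfer operator $\mathbf H_sF:=\sum_a|h_a'|^s\,F\circ h_a$, see \cite[Section 2]{BaVa05}. For $s$ near $1$ it acts on $C^1[0,1]$ and depends analytically on $s$. It has a simple dominant eigenvalue $\lambda(s)$, separated in modulus from the rest of the spectrum, with $\lambda(1)=1$ and $\lambda'(1)<0$. Hence $\|\mathbf H_s^k\|\le C|\lambda(s)|^k$.

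The functions $f_w:=|h_w'|\,(f\circ h_w)/p_w$ are probability densities, and the chain rule gives $|(\log f_w)'|\le C$ uniformly in $w$. So $c\le f_w\le C$, and $f_w^s$ is bounded in $C^1[0,1]$. We have
\begin{align}\label{cocycle}
\frac{p_{wu}}{p_w}f_{wu}=|h_u'|\,(f_w\circ h_u).
\end{align}
Since $\log f_w\circ h_u$ varies by $\bo(\rho^{|u|})$ on $[0,1]$, this identity gives $f_{wu}(0)=f_u(0)+\bo(\rho^{|u|})$.

Put $d(v):=f_v(0)^{-s}-f_{v'}(0)^{-s}$, where $v'$ is $v$ without its first symbol, and $d(v):=f(0)^{-s}$ for the empty word. Then $d(v)=\bo(\rho^{|v|})$, and $f_{wu}(0)^{-s}$ equals the sum of $d(v)$ over all suffixes $v$ of $u$, up to $\bo(\rho^{|u|})$. Evaluate \eqref{cocycle} at $0$, take the $s$-th power, and sum over $u$:
\begin{align*}
\sum_{|u|=k}\Big(\frac{p_{wu}}{p_w}\Big)^s
&=\sum_{j=0}^k\sum_{|v|=j}d(v)\,|h_v'(0)|^s\,(\mathbf H_s^{k-j}f_w^s)(h_v(0))+\bo\big(\rho^k\lambda(\Re s)^k\big)\\
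&=\bo\Big(\sum_{j=0}^k\rho^j\lambda(\Re s)^j|\lambda(s)|^{k-j}\Big).
\end{align*}
For $s$ close to $1$ we have $\rho\lambda(\Re s)\le\sqrt\rho\,|\lambda(s)|$, and \eqref{qp} follows. Finally, $p_{wa}/p_w=\int_{h_a[0,1]}f_w$ is at least $c$ times the length of $h_a[0,1]$. As there are at least two branches, \eqref{aper} holds.

\end{document}
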